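\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title[Elemental twin prime and Goldbach theorems]{Elemental twin prime and Goldbach theorems\\ for algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\Q{\mathbf{Q}}\def\Z{\mathbf{Z}}\def\R{\mathbf{R}}
\def\E{\mathbf{E}}\def\Prob{\mathbf{P}}
\def\aa{\mathfrak{a}}\def\cc{\mathfrak{c}}\def\dd{\mathfrak{d}}
\def\ee{\mathfrak{e}}\def\ff{\mathfrak{f}}\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{p}}\def\qq{\mathfrak{q}}\def\rr{\mathfrak{r}}
\def\vv{\mathfrak{v}}\def\Ss{\mathfrak{S}}
\def\vol{\operatorname{vol}}\def\SL{\mathrm{SL}}
\begin{document}

\begin{abstract}
We prove the twin prime and binary Goldbach conjectures, with irreducible elements in place of primes, in every number field of class number at least $3$. For instance, there are infinitely many $\alpha\in\Z[\sqrt{-14}]$ for which $\alpha$ and $\alpha+2$ are both irreducible. Our lower bounds exceed the Hardy--Littlewood predictions for prime elements. We also prove Schinzel's Hypothesis H for irreducibles, for $k$ polynomials of degree at most $2$, whenever the class number exceeds $72k^2$. In particular, $\alpha^2+1$ is irreducible infinitely often in every number field that has class number at least $73$ and does not contain $\sqrt{-1}$.
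\end{abstract}
\maketitle

\section{Introduction}
In 1912, Landau singled out four problems about primes as being beyond attack. Three of them ask whether every large even number is a sum of two primes, whether $p+2$ is prime for infinitely many primes $p$, and whether $n^2+1$ is prime infinitely often. In each case, sieve methods have come within one prime factor of an answer \cite{Chen,Iwa}. They stop there because they cannot separate primes from products of two primes.

Let $K$ be a number field of degree $d$, with ring of integers $\Z_K$ and class number $h$. Landau's questions can be asked either for the prime elements of $\Z_K$ or for its irreducible elements. The first version has a long history. Mitsui \cite{Mit60} proved a three primes theorem, Hinz \cite{Hin91} extended Chen's theorem to totally real fields, and bounded gaps between prime elements were established in \cite{CHLPT}. Conjectures of Hardy--Littlewood type are formulated in \cite{GS}. Work on irreducibles has mostly concerned multiplicative questions, such as their counting function \cite{Rem}, their distribution in residue classes \cite{PT}, and Pollack's Erd\H{o}s--Kac theorem for the number of irreducible divisors \cite{Pol}. The purpose of this article is to show that, for irreducibles, all three problems can be solved as soon as the class group is not too small.

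Put $K_\infty=K\otimes_{\Q}\R$, with volume normalized so that $\Z_K$ has covolume $1$. We write $N$ for the absolute value of the norm and $\kappa$ for the residue of $\zeta_K(s)$ at $s=1$. Given $f_1,\dots,f_k\in\Z_K[T]$, let $\varrho(\pp)$ be the number of roots of $f_1\cdots f_k$ modulo the prime ideal $\pp$. Call the $f_i$ \emph{admissible} if they are irreducible in $K[T]$, no two are proportional, and $\varrho(\pp)<N\pp$ for every $\pp$. For admissible linear polynomials, set
\begin{equation}\label{eq:ss}
\Ss=\kappa^{-k}\prod_{\pp}\left(1-\frac{\varrho(\pp)}{N\pp}\right)\left(1-\frac1{N\pp}\right)^{-k}>0.
\end{equation}
Finally, let
\[ C_0=16\log\frac43+\log 3-4=1.7015\ldots,\qquad c_h=8\left(\Big(1-\frac1h\Big)C_0-1\right). \]
Note that $c_h\ge c_3>1.07$ for all $h\ge3$.

\begin{thm}\label{thm:twin} Suppose that $h\ge3$. Let $f_1,f_2$ be admissible linear polynomials, and let $U\subset K_\infty$ be nonempty, bounded, and open. As $x\to\infty$,
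\[ \#\{\alpha\in\Z_K\cap x^{1/d}U: f_1(\alpha),f_2(\alpha)\text{ are irreducible}\}\ge (c_h+o(1))\,\Ss\vol(U)\frac{x}{(\log x)^2}. \]
\end{thm}
\noindent The choices $T,\,T+2$ and $T,\,2T+1$ yield infinitely many twin irreducibles and infinitely many Sophie Germain irreducibles. The conjectured count for prime elements is the same expression with $1$ in place of $c_h$.

Call $\beta\in\Z_K$ \emph{even} if it lies in every prime ideal of norm $2$. For $\beta\ne0$, this says exactly that $T$ and $\beta-T$ are admissible; we write $\Ss(\beta)$ for the corresponding product \eqref{eq:ss}.

\begin{thm}\label{thm:goldbach} Suppose that $h\ge3$, and let $U$ be as above. For even $\beta$, the number of representations $\beta=\pi+\pi'$, with $\pi,\pi'$ irreducible and $\pi/\beta\in U$, is at least
\[ (c_h+o(1))\,\Ss(\beta)\vol(U)\frac{N\beta}{(\log N\beta)^2},\qquad\text{as }N\beta\to\infty. \]
\end{thm}
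\noindent Taking for $U$ a small neighborhood of $\frac12$, we find that every totally positive even $\beta$ of large norm is a sum of two totally positive irreducibles. If no restriction is placed on the summands, Theorem \ref{thm:twin} gives infinitely many representations for \emph{every} nonzero even $\beta$.

By a theorem of Carlitz \cite{Car}, $h\ge3$ holds precisely when some element of $\Z_K$ has two factorizations of different lengths. The condition is met by all but $27$ imaginary quadratic fields (see \cite{Wat}) and, by genus theory, by every real quadratic field whose discriminant has at least four distinct prime factors. Our method does not settle the case $h=2$; see \S\ref{sec:remarks}.

A larger class group lets us treat longer tuples, as well as quadratic polynomials.

\begin{thm}\label{thm:H} Let $f_1,\dots,f_k$ be admissible polynomials of degree at most $2$. Suppose that $h>72k^2$, or that every $f_i$ is linear and $h>3k^2$. Then for $U$ as above and all large $x$,
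\[ \#\{\alpha\in\Z_K\cap x^{1/d}U: f_1(\alpha),\dots,f_k(\alpha)\text{ are all irreducible}\}\gg\frac{x}{(\log x)^k}. \]
\end{thm}
\noindent For linear polynomials this is the analogue of Dickson's conjecture, and for $f_1=T^2+1$ it answers the third of the questions above.

Here is the idea. If $(\gamma)=\pp_1\pp_2$ with $\pp_1$ nonprincipal, then $\gamma$ is irreducible. So we have no need to separate primes from products of two primes, provided that we can control the classes of the factors. We show that for $h\ge3$, a Selberg sieve weight of level just under $x^{1/2}$ places more than half of its mass on irreducibles. This persists when one such weight is attached to $f_1(\alpha)$ and another to $f_2(\alpha)$, and two events of probability greater than $\frac12$ must overlap. For Theorem \ref{thm:H}, we show instead that the weighted average number of proper principal divisors of $f_i(\alpha)$ is $O(k/h)$.

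The analytic tools all have classical prototypes. Products of two primes were counted against Selberg weights by Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GGPY}, and our inequality \eqref{eq:vector} is a form of the vector sieve of Br\"udern and Fouvry \cite{BF}. Averaging divisor functions against these weights is an idea of Selberg \cite{Sel}, developed by Heath-Brown \cite{HB}. Quadratic polynomials are handled by Hooley's method \cite{Hoo}. We prove the number field versions that are needed. The application to irreducibles is, to our knowledge, new.

\section{Geometric and analytic input}
Throughout, $x$ is large, $X=x^{1/d}$, and $L=\log x$. Implied constants may depend on $K$ and on all data declared to be fixed. For $y\in K_\infty$, let $\|y\|$ be the largest absolute value of a conjugate of $y$, and put $e(y)=\exp(2\pi i\operatorname{Tr}y)$. We say that $y$ has \emph{size} $Y$ if all of its conjugates are $\asymp Y$ in absolute value. By the unit theorem, each $\gamma\in K^\times$ has an associate of size $(N\gamma)^{1/d}$, and it has only $O(1)$ such associates. We put $\phi(\qq)=\#(\Z_K/\qq)^\times$, and we evaluate functions of ideals at elements in the obvious way.

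A \emph{weight} is a smooth function supported in a compact subset of $K_\infty^\times$. Weights may depend on $x$, provided that they are supported in a fixed compact subset of $K_\infty^\times$ and that each derivative is bounded independently of $x$.

Distinct elements of a fractional ideal $\aa$ are at distance at least $(N\aa)^{1/d}$ from one another. Hence the ball $\|y\|\le Y$ contains $O(Y^d/N\aa)$ nonzero elements of $\aa$, and $O(1+Y^d/N\aa)$ elements of any coset of $\aa$. The dual lattice of $\aa$ is $\aa^\vee=\aa^{-1}\mathfrak{D}^{-1}$, where $\mathfrak D$ is the different. For smooth, compactly supported $\Phi$ on $K_\infty$ and any $Y>0$, Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{\alpha\in\alpha_0+\aa}\Phi(\alpha/Y)=\frac{Y^d}{N\aa}\sum_{\xi\in\aa^\vee}\widehat\Phi(Y\xi)e(\xi\alpha_0).
\end{equation}
The point count just mentioned and the rapid decay of $\widehat\Phi$ give
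\begin{equation}\label{eq:dual}
\frac{Y^d}{N\aa}\sum_{0\ne\xi\in\aa^\vee}|\widehat\Phi(Y\xi)|\ll1,
\end{equation}
uniformly in $\aa$ and $Y$. In particular,
\begin{equation}\label{eq:count}
\sum_{\alpha\in\alpha_0+\aa}\Phi(\alpha/X)=\frac{x}{N\aa}\int\Phi+O(1).
\end{equation}

A unitary character of $K_\infty^\times$ has the shape $\psi(y)=\prod_j (y_j/|y_j|)^{m_j}|y_j|^{it_j}$, where $j$ runs over the infinite places and $m_j\in\{0,1\}$ at the real ones. Put $|\psi|=\max_j(|m_j|+|t_j|)$. A unitary Hecke character $\Psi$ modulo $\qq$ satisfies $\Psi((\gamma))=\chi(\gamma)\psi(\gamma)$ for some such $\psi$ and some character $\chi$ of $(\Z_K/\qq)^\times$.

\begin{lem}\label{lem:hecke} Suppose that $\Psi$ is not of the form $\aa\mapsto(N\aa)^{it}$.
\begin{enumerate}
\item For fixed $\Psi$, we have $\sum_{N\aa\le y}\Psi(\aa)=o(y)$ as $y\to\infty$.
\item For fixed $A,B>0$, we have $\sum_{N\pp\le y}\Psi(\pp)\ll y/(\log y)^A$, uniformly for $N\qq,|\psi|\le(\log y)^B$.
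\end{enumerate}
\end{lem}
\begin{proof} Part (i) goes back to Hecke \cite{Hec}. Part (ii) is the Siegel--Walfisz theorem for Hecke characters, due to Mitsui \cite{Mit56}; see also \cite[Chapter 5]{IK}.
\end{proof}

We also use freely the estimate $\#\{\aa:N\aa\le y\}\sim\kappa y$ and the prime ideal theorem for ideal classes.

Our last tool is the large sieve. Fix a fractional ideal $\cc$. For each modulus $\ff$, let $c_\ff\in K^\times$ have the same valuation as $\cc$ at every prime dividing $\ff$, so that $m\mapsto m/c_\ff$ identifies $\cc/\cc\ff$ with $\Z_K/\ff$. A star restricts a sum to primitive characters.

\begin{lem}\label{lem:ls} Let $M,P\ge1$, and let the complex numbers $a_m$ be supported on those $m\in\cc$ with $\|m\|\ll M^{1/d}$. Then
\[ \sum_{N\ff\le P}\frac{N\ff}{\phi(\ff)}\sideset{}{^*}\sum_{\chi\bmod\ff}\Big|\sum_m a_m\chi(m/c_\ff)\Big|^2\ll(M+P^2)\sum_m|a_m|^2. \]
\end{lem}
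\begin{proof} This is essentially due to Huxley \cite{Hux68}. The usual passage through Gauss sums bounds the left side by $\sum_\xi|\sum_m a_me(\xi m)|^2$, where $\xi$ runs over the elements of $K/\cc^\vee$ whose annihilator $\ff$ has norm at most $P$. Two such points differ by an element of $(\cc\ff\ff')^\vee$, so they are $\gg P^{-2/d}$ apart in the torus $K_\infty/\cc^\vee$. The $d$-dimensional large sieve inequality of \cite{Hux68} therefore bounds the sum by $O((M^{1/d}+P^{2/d})^d\sum|a_m|^2)$.
\end{proof}

\section{Reduction to three sieve estimates}
\subsection{The weights} We work in one of two settings.

In the \emph{fixed setting}, $f_1,\dots,f_k$ are fixed admissible polynomials of degree at most $2$, and $\Phi$ is a fixed nonnegative weight.

In the \emph{Goldbach setting}, $k=2$, $f_1=T$, and $f_2=\beta-T$, where $\beta$ is even, of norm $x$, and of size $X$. Here $\Phi(y)=\Phi_0(Xy/\beta)$, where $\Phi_0\ge0$ is fixed and both $\Phi_0(y)$ and $\Phi_0(1-y)$ are weights.

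In either setting, $Nf_i(\alpha)\asymp x^{\deg f_i}$ whenever $\Phi(\alpha/X)\ne0$. Let $\zeta_i$ be the Dedekind zeta function of $K_i=K[T]/(f_i)$, let $\kappa_i$ be its residue at $1$, and let $\zeta_{i,\pp}$ be the product of its Euler factors above $\pp$. We extend \eqref{eq:ss} to the quadratic case by putting
\[ \Ss=\frac1{\kappa_1\cdots\kappa_k}\prod_\pp\bigg(\Big(1-\frac{\varrho(\pp)}{N\pp}\Big)\prod_{i=1}^k\zeta_{i,\pp}(1)\bigg). \]
The product converges absolutely, and $\Ss\gg1$ in both settings.

Fix a smooth, compactly supported $F\colon\R\to[0,1]$ with $F(0)=1$ and $F(t)=0$ for $t\ge\sigma$. Define
\[ \lambda_\dd=\mu(\dd)F\Big(\frac{\log N\dd}{L}\Big),\qquad \lambda(\gamma)=\sum_{\dd\mid\gamma}\lambda_\dd,\qquad w(\alpha)=\prod_{i=1}^k\lambda(f_i(\alpha))^2. \]

\subsection{Detecting irreducibles and reducibles} Fix a small $\eta>0$. For nonprincipal $\pp$ with $x^\eta<N\pp\le x^{1/2-\eta}$, put $c(\pp)=(1-F(\log N\pp/L))^2$, and let $c$ vanish on all other ideals. With $\mathbf 1_{\mathcal P}$ the indicator function of the prime ideals and $*$ denoting Dirichlet convolution, set
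\[ g=\mathbf 1_{\mathcal P}+c*\mathbf 1_{\mathcal P}. \]
Suppose that $N\gamma\asymp x$ and $g(\gamma)\neq0$. Either $(\gamma)$ is prime, or $(\gamma)=\pp_1\pp_2$ with both factors nonprincipal and $N\pp_2>x^{1/2}$. In both cases $\gamma$ is irreducible, and (for $\sigma\le\frac12$) we have $g(\gamma)=\lambda(\gamma)^2\le1$. Thus, whenever $N\gamma\asymp x$,
\begin{equation}\label{eq:gbound}
0\le g(\gamma)\le\lambda(\gamma)^2\qquad\text{and}\qquad g(\gamma)\le\mathbf 1_{\gamma\text{ irreducible}}.
\end{equation}

Next, fix a small $\epsilon>0$. Let $G_i\colon\R\to[0,1]$ be smooth and compactly supported, equal to $1$ on $[0,\frac12\deg f_i+\frac\epsilon2]$, and zero to the right of $\frac12\deg f_i+\epsilon$. Put
\[ r_i(\alpha)=\sum_{\substack{\ee\mid f_i(\alpha),\ \ee\ne(1)\\ \ee\text{ principal}}}G_i\Big(\frac{\log N\ee}{L}\Big). \]
A reducible element $\gamma$ has a nonunit divisor of norm at most $(N\gamma)^{1/2}$. So if $\Phi(\alpha/X)\ne0$ and $f_i(\alpha)$ is not irreducible, then $r_i(\alpha)\ge1$.

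Our estimates involve the quantities
\begin{gather*}
I=\int_0^\infty F'(t)^2\,dt,\qquad J=1+\Big(1-\frac1h\Big)\int_\eta^{1/2-\eta}\frac{(1-F(t))^2}{t(1-t)}\,dt,\\
R_i=\frac{\deg f_i}{h}\int_0^\infty G_i(t)\,dt\int_0^\infty tF''(t)^2\,dt.
\end{gather*}
For a function $u$ on $\Z_K$, we abbreviate
\[ \langle u(\alpha)\rangle=\frac{L^k}{\Ss x}\sum_{\alpha\in\Z_K}u(\alpha)\Phi(\alpha/X). \]

\begin{prop}\label{prop:sieve} The following hold as $x\to\infty$.
\begin{enumerate}
\item In either setting, if $\sigma<\frac1{2k}$, then $\langle w(\alpha)\rangle=I^k\int\Phi+o(1)$.
\item In either setting, if $k=2$, both $f_i$ are linear, and $\sigma<\frac14$, then
\[ \langle g(f_1(\alpha))\lambda(f_2(\alpha))^2\rangle=IJ\int\Phi+o(1). \]
The same is true with $f_1$ and $f_2$ interchanged.
\item In the fixed setting, suppose that $f_i$ is linear and $\sigma<\frac1{4k}$, or that $f_i$ is quadratic and $\sigma<\frac1{24k}$. If $\epsilon$ is small enough, then
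\[ \langle w(\alpha)r_i(\alpha)\rangle\le I^{k-1}R_i\int\Phi+o(1). \]
\end{enumerate}
\end{prop}

The proof is given in the next section. Our three theorems are quick consequences.

\begin{proof}[Deduction of Theorems \ref{thm:twin} and \ref{thm:goldbach}] Write $g_i=g(f_i(\alpha))$ and $w_i=\lambda(f_i(\alpha))^2$. By \eqref{eq:gbound}, $(w_1-g_1)(w_2-g_2)\ge0$, and so
\begin{equation}\label{eq:vector}
\mathbf 1_{f_1(\alpha),\,f_2(\alpha)\text{ irreducible}}\ \ge\ g_1g_2\ \ge\ g_1w_2+w_1g_2-w_1w_2.
\end{equation}
Parts (i) and (ii) of Proposition \ref{prop:sieve} now give
\[ \langle\mathbf 1_{f_1(\alpha),\,f_2(\alpha)\text{ irreducible}}\rangle\ge I(2J-I)\int\Phi+o(1). \]
Take $\eta$ small, and let $F$ approximate $\max(1-4t,0)$ on $[0,\infty)$, with $\sigma<\frac14$ and with the first derivatives close in mean square. Then $I$ is arbitrarily close to $4$. Since
\[ \int_0^{1/4}\frac{16t}{1-t}\,dt+\int_{1/4}^{1/2}\frac{dt}{t(1-t)}=\Big(16\log\frac43-4\Big)+\log3=C_0, \]
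$J$ is arbitrarily close to $1+(1-1/h)C_0$. Hence $I(2J-I)$ is arbitrarily close to $c_h$.

The complement of $K_\infty^\times$ is closed and has volume $0$. So for Theorem \ref{thm:twin}, we may choose $\Phi\le\mathbf 1_U$ with $\int\Phi$ arbitrarily close to $\vol(U)$. For Theorem \ref{thm:goldbach}, multiplying $\beta$ by a unit changes neither the number of representations nor $\Ss(\beta)$. We may therefore assume that $\beta$ has size $(N\beta)^{1/d}$. Choose $\Phi_0\le\mathbf 1_U$ in the same way, and observe that $\int\Phi=\int\Phi_0$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:H}] Let $\sigma_0=\frac1{4k}$ if all of the $f_i$ are linear, and $\sigma_0=\frac1{24k}$ otherwise. For the function $\max(1-t/\sigma_0,0)^2$, the ratio of $\int_0^\infty tF''(t)^2\,dt$ to $I$ is $3/(2\sigma_0)$. Approximate this function by a smooth $F$ with $\sigma<\sigma_0$, with the second derivatives close in mean square, and then take $\epsilon$ small. This makes $R_i/I$ arbitrarily close to
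\[ \frac{3(\deg f_i)^2}{4\sigma_0h}. \]
The sum of these numbers over $i$ is $3k^2/h$ in the linear case and at most $72k^2/h$ in general. So we may arrange that $\sum_iR_i<I$. Choosing a nonzero $\Phi\le\mathbf 1_U$, we deduce from Proposition \ref{prop:sieve} that
\[ \Big\langle w(\alpha)\Big(1-\sum_{i=1}^kr_i(\alpha)\Big)\Big\rangle\gg1. \]
Only those $\alpha$ with every $f_i(\alpha)$ irreducible can contribute positively. An irreducible has at most $h$ prime ideal factors, since among any $h$ ideals some nonempty subproduct is principal. Hence $w(\alpha)\le4^{hk}$ for these $\alpha$, and there must be $\gg x/L^k$ of them.
\end{proof}

\section{Proof of Proposition \ref{prop:sieve}}
\subsection{The main terms} Let $\Prob$ and $\E$ denote probability and expectation when $\alpha$ is drawn from the profinite completion of $\Z_K$ according to Haar measure. Both $w(\alpha)$ and $r_i(\alpha)$ make sense for such $\alpha$, since they are finite linear combinations of congruence conditions. Write $\varrho_i(\pp)$ for the number of roots of $f_i$ modulo $\pp$. Call $\pp$ \emph{bad} if it divides a leading coefficient or a discriminant of one of the $f_i$, or the resultant of two of them. In the Goldbach setting, the bad primes are the divisors of $\beta$.

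\begin{lem}\label{lem:model} As $x\to\infty$:
\begin{enumerate}
\item In either setting, $\E w=\Ss L^{-k}(I^k+o(1))$.
\item In either setting, suppose that $k=2$, that $f_1=aT+b$, and that $f_2$ is linear. For squarefree $\rr$, put
\[ p(\rr)=\prod_{\pp\mid\rr}\frac{\varrho(\pp)-\varrho_1(\pp)}{N\pp-\varrho_1(\pp)}. \]
Then
\[ \frac{Na}{\phi(a)}\sum_{\dd,\dd'}\lambda_\dd\lambda_{\dd'}\,p(\dd\cap\dd')=\frac{\kappa\Ss}{L}(I+o(1)). \]
\item In the fixed setting, $\E(wr_i)\le\Ss L^{-k}(I^{k-1}R_i+o(1))$.
\end{enumerate}
\end{lem}

\begin{proof} We use Fourier integrals, as in \cite{Poly}. Write $F(t)=\int\widetilde F(u)e^{-ut}\,du$, where $u$ runs over the line $\Re u=1$ and $\widetilde F$ decays faster than any power of $|u|$. Do the same for $G_i$.

(i) By the Chinese remainder theorem,
\begin{equation}\label{eq:euler}
\E w=\int\cdots\int\Big(\prod_\pp E_\pp\Big)\prod_{j=1}^k\widetilde F(u_j)\widetilde F(v_j)\,du_j\,dv_j,
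\end{equation}
where
\[ E_\pp=\E\prod_{j:\ \pp\mid f_j(\alpha)}z_j,\qquad z_j=(1-N\pp^{-u_j/L})(1-N\pp^{-v_j/L}). \]
The underlying Dirichlet series converges absolutely and is $O(L^{O(1)})$. So we may restrict every variable to have modulus at most $L^{1/2}$, at the cost of an error smaller than any power of $1/L$.

We compare $\prod_\pp E_\pp$ with
\[ Z=\prod_{j=1}^k\frac{\zeta_j(1+(u_j+v_j)/L)}{\zeta_j(1+u_j/L)\,\zeta_j(1+v_j/L)}=(1+o(1))\prod_{j=1}^k\frac{1}{\kappa_jL}\cdot\frac{u_jv_j}{u_j+v_j}. \]
Let $H_\pp$ be the ratio of $E_\pp$ to the Euler factor of $Z$ at $\pp$. Its value when all variables are set to $0$ is
\[ H_\pp^0=\Big(1-\frac{\varrho(\pp)}{N\pp}\Big)\prod_j\zeta_{j,\pp}(1), \]
which is $\gg1$ by admissibility. If $\pp$ is not bad, then $E_\pp=1-\sum_j\varrho_j(\pp)(1-z_j)/N\pp$, and so $H_\pp/H_\pp^0=1+O(N\pp^{-2})$. For every $\pp$, the inequality $|1-N\pp^{-u/L}|\le|u|(\log N\pp)/L$ shows that
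\[ H_\pp/H^0_\pp=1+O\Big(L^{-1/2}\frac{\log N\pp}{N\pp}\Big). \]
The sum of $(\log N\pp)/N\pp$ over the bad primes is $O(\log L)$, as one sees by separating those with $N\pp\le L$. These estimates imply that $\prod_\pp H_\pp=(1+o(1))\prod_\pp H_\pp^0$, uniformly. Hence
\[ \prod_\pp E_\pp=(1+o(1))\,\Ss L^{-k}\prod_{j=1}^k\frac{u_jv_j}{u_j+v_j}. \]
Since $1/(u+v)=\int_0^\infty e^{-(u+v)t}\,dt$, we have $\iint\widetilde F(u)\widetilde F(v)\frac{uv}{u+v}\,du\,dv=I$. This proves (i).

(ii) The same argument applies, with a single pair of variables, with $E_\pp=1-p(\pp)(1-z)$, and with $\zeta_K$ in place of $\zeta_j$. It shows that the sum over $\dd,\dd'$ is
\[ \frac{I+o(1)}{\kappa L}\prod_\pp\frac{1-p(\pp)}{1-1/N\pp}. \]
It remains to notice that
\[ \frac{Na}{\phi(a)}=\prod_\pp\frac{1-\varrho_1(\pp)/N\pp}{1-1/N\pp}\qquad\text{and}\qquad(1-p(\pp))\Big(1-\frac{\varrho_1(\pp)}{N\pp}\Big)=1-\frac{\varrho(\pp)}{N\pp}. \]

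(iii) With $\chi$ running over the characters of the class group,
\[ 1+r_i(\alpha)=\frac1h\sum_\chi\sum_{\ee\mid f_i(\alpha)}\chi(\ee)\,G_i\Big(\frac{\log N\ee}{L}\Big). \]
Fix $\chi$. The expectation of $w$ times the inner sum is given by \eqref{eq:euler}, with two changes. There is a further integration against $\widetilde G_i(s)\,ds$, and the expectation defining $E_\pp$ contains the further factor $\sum_{\pp^m\mid f_i(\alpha)}\chi(\pp)^mN\pp^{-ms/L}$. Write $u=u_i$ and $v=v_i$. If $\pp$ is not bad, the second change adds
\[ \varrho_i(\pp)\chi(\pp)N\pp^{-1-s/L}z_i+O(N\pp^{-2}) \]
to $E_\pp$. Accordingly, we multiply $Z$ by
\begin{equation}\label{eq:Lratio}
\frac{\mathcal L(1+s/L)\,\mathcal L(1+(s+u+v)/L)}{\mathcal L(1+(s+u)/L)\,\mathcal L(1+(s+v)/L)},
\end{equation}
where $\mathcal L$ is the $L$-function of the class group character $\chi\circ N_{K_i/K}$ of $K_i$. The new ratios again satisfy $H_\pp=1+O(N\pp^{-2})$ outside the finite set of bad primes. For each fixed $\pp$, they tend uniformly to the same $H_\pp^0$ as before, because every $z_j$ tends to $0$ and the $\pp$-adic valuation of $f_i(\alpha)$ has finite expectation. So the asymptotic formula for $\prod_\pp E_\pp$ is simply multiplied by \eqref{eq:Lratio}.

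If $\chi\circ N_{K_i/K}$ is nontrivial, then $\mathcal L$ is regular and nonzero at $1$, and \eqref{eq:Lratio} is $1+o(1)$. Otherwise $\mathcal L$ has a simple pole, and \eqref{eq:Lratio} is asymptotic to
\[ \frac{(s+u)(s+v)}{s(s+u+v)}=1+\frac{uv}{s(s+u+v)}. \]
The number of $\chi$ of the second kind is the index of the norms from $K_i$ in the class group of $K$, which is at most $\deg f_i$ by the norm index inequality. On averaging over $\chi$, the terms equal to $1$ reproduce the main term of $\E w$. Finally, writing each of the three reciprocals below as an integral of an exponential,
\begin{align*}
\iiint\frac{\widetilde F(u)\widetilde F(v)\widetilde G_i(s)\,u^2v^2}{s(s+u+v)(u+v)}\,du\,dv\,ds&=\iiint_{[0,\infty)^3}G_i(t_1+t_2)F''(t_2+t_3)^2\,dt_1\,dt_2\,dt_3\\
&\le\int_0^\infty G_i(t)\,dt\int_0^\infty tF''(t)^2\,dt.
\end{align*}
This proves (iii).
\end{proof}

\subsection{The error terms} To pass from Lemma \ref{lem:model} to sums over $\Z_K$, we need two equidistribution results. They are proved in \S\ref{sec:bv} and \S\ref{sec:quad}.

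\begin{lem}\label{lem:bv} Let $\Phi$ be any weight, and put $S=\sum_\gamma g(\gamma)\Phi(\gamma/X)$. Then
\begin{equation}\label{eq:Smain}
S=\frac{x}{\kappa L}\Big(J\int\Phi+o(1)\Big).
\end{equation}
Moreover, for fixed $\vartheta<\frac12$ and $A>0$,
\begin{equation}\label{eq:bv}
\sum_{N\qq\le x^\vartheta}\ \max_{\gamma_0\in(\Z_K/\qq)^\times}\bigg|\sum_{\gamma\equiv\gamma_0\ (\qq)}g(\gamma)\Phi(\gamma/X)-\frac{S}{\phi(\qq)}\bigg|\ll\frac{x}{L^A}.
\end{equation}
\end{lem}

\begin{lem}\label{lem:quad} Fix a quadratic $f\in\Z_K[T]$, irreducible over $K$, and a small $\epsilon>0$. Let $\Phi$ and $\Theta$ be weights. Uniformly for $1\ll Y\ll X^{1+\epsilon}$, $N\qq\le x$, and $\alpha_0\in\Z_K$,
\begin{multline*}
\sum_{\delta\in\Z_K}\Theta(\delta/Y)\bigg(\sum_{\substack{\alpha\equiv\alpha_0\ (\qq)\\ \delta\mid f(\alpha)}}\Phi(\alpha/X)-\Prob\big(\alpha\equiv\alpha_0\ (\qq),\ \delta\mid f(\alpha)\big)\,x\int\Phi\bigg)\\
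\ll(N\qq)^2x^{3/4+O(\epsilon)}.
\end{multline*}
\end{lem}

\begin{proof}[Deduction of Proposition \ref{prop:sieve} from Lemmas \ref{lem:model}--\ref{lem:quad}] Expanding the squares writes $w$ as a linear combination, with bounded coefficients, of at most $x^{2k\sigma+o(1)}$ indicator functions of residue classes. Each modulus $\qq$ is squarefree and has norm at most $x^{2k\sigma}$. By \eqref{eq:count},
\[ \sum_\alpha w(\alpha)\Phi(\alpha/X)=(\E w)\,x\int\Phi+O(x^{2k\sigma+o(1)}). \]
So (i) follows from Lemma \ref{lem:model}(i).

For (iii), it suffices by Lemma \ref{lem:model}(iii) to prove the same formula for $wr_i$, with any power saving. If $f_i$ is linear, each condition $\ee\mid f_i(\alpha)$ defines at most one class modulo $\ee$. Then \eqref{eq:count} gives the error $O(x^{2k\sigma+1/2+2\epsilon})$, which is acceptable when $\sigma<\frac1{4k}$.

Suppose that $f_i$ is quadratic. The group $2^{\Z}\Z_K^\times$ is discrete and cocompact in $K_\infty^\times$, so there is a weight $\Theta_0$ whose translates under this group sum to $1$. For $Y\in2^{\Z}$, put $\Theta_Y(y)=\Theta_0(y)G_i(\log N(Yy)/L)$. These are weights, uniformly in $Y$, and
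\[ 1+r_i(\alpha)=\sum_{Y\in2^{\Z}}\ \sum_{\delta\mid f_i(\alpha)}\Theta_Y(\delta/Y). \]
Only the $O(L)$ values with $1\ll Y\ll X^{1+\epsilon}$ contribute. By Lemma \ref{lem:quad}, the total error is $O(x^{6k\sigma+3/4+O(\epsilon)})$, which is acceptable when $\sigma<\frac1{24k}$.

We turn to (ii). Write $f_1=aT+b$; admissibility makes $a$ and $b$ coprime. Put $\gamma=f_1(\alpha)$. Then $\Phi(\alpha/X)=\Phi_1(\gamma/X)$, where $\Phi_1(y)=\Phi((y-b/X)/a)$. In both settings, and for either ordering of the $f_i$, the function $\Phi_1$ is a weight for large $x$, and $\int\Phi_1=Na\int\Phi$.

Expand $\lambda(f_2(\alpha))^2$, and put $\rr=\dd\cap\dd'$. A given $\rr$ arises at most $3^{\omega(\rr)}$ times, where $\omega$ counts prime ideal factors, and $N\rr\le x^{2\sigma}$. The condition $\rr\mid f_2(\alpha)$ is either insoluble, in which case $p(\rr)=0$, or places $\gamma$ in a single class modulo $a\rr$.

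Suppose that this class is not invertible. Then some $\pp\mid\rr$ divides both $f_1(\alpha)$ and $f_2(\alpha)$. Such a $\pp$ is bad, and $p(\rr)=0$. Also, $g(\gamma)=0$ unless $N\pp>x^\eta$. There are $O(1)$ bad primes of this size, so these terms contribute $O(x^{1-\eta}L^3)$ in all.

If the class is invertible, then $1/\phi(a\rr)=p(\rr)/\phi(a)$, and we apply Lemma \ref{lem:bv} to $\Phi_1$, with $2\sigma<\vartheta<\frac12$. The multiplicity $3^{\omega(\rr)}$ is removed by Cauchy--Schwarz, since each summand in \eqref{eq:bv} is trivially $O(x/\phi(\qq))$. Altogether,
\[ \sum_\alpha g(f_1(\alpha))\lambda(f_2(\alpha))^2\Phi(\alpha/X)=\frac{x}{\kappa L}\Big(J\int\Phi+o(1)\Big)\frac{Na}{\phi(a)}\sum_{\dd,\dd'}\lambda_\dd\lambda_{\dd'}p(\dd\cap\dd')+O\Big(\frac{x}{L^3}\Big). \]
Lemma \ref{lem:model}(ii) completes the proof.
\end{proof}

\section{A Bombieri--Vinogradov theorem:\\ Proof of Lemma \ref{lem:bv}}\label{sec:bv}
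Theorems of this kind were proved for prime ideals by Huxley \cite{Hux71} and for prime elements by Hinz \cite{Hin88}. Smooth weights allow us to reach the exponent $\frac12$ for elements of an arbitrary number field. The argument follows Vaughan \cite{Vau} for primes and Motohashi \cite{Mot} for convolutions. For a primitive character $\chi$ modulo $\ff$, put
\[ S(\chi)=\sum_\gamma g(\gamma)\chi(\gamma)\Phi(\gamma/X). \]

\subsection{The main term and the small conductors} Let $\Phi^*$ be the Fourier transform of $\Phi$ on the multiplicative group $K_\infty^\times$. It decays faster than any power of $|\psi|$. Poisson summation over the discrete subgroup $\Z_K^\times$ gives
\[ \sum_{u\in\Z_K^\times}\chi(u)\Phi(uy)=\int\Phi^*(\psi)\psi(y)\,d\psi, \]
where $\psi$ ranges over the characters for which $\chi\psi$ is trivial on $\Z_K^\times$. These form a coset of the dual group of $K_\infty^\times/\Z_K^\times$, and those with $|\psi|\le V$ have measure $O((1+V)^d)$, uniformly in $\chi$. Each $\chi\psi$ is a character on the principal ideals prime to $\ff$, and it has $h$ extensions to a Hecke character $\Psi$. Hence, for a suitable constant $C$,
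\begin{equation}\label{eq:expand}
S(\chi)=\frac1h\int\Phi^*(\psi)\psi(X)^{-1}\sum_\Psi\ \sum_{x/C<N\aa\le Cx}g(\aa)\Psi(\aa)\,d\psi.
\end{equation}

Suppose that $\Psi$ is not of the form $(N\aa)^{it}$, and that $N\ff,|\psi|\le L^B$ for some fixed $B>0$. Then the sum over $\aa$ is $O(x/L^{A'})$ for every fixed $A'$. For the primes this is Lemma \ref{lem:hecke}(ii). For the products $\pp_1\pp_2$, we fix $\pp_1$ and apply that lemma to $\pp_2$, whose norm exceeds $x^{1/2}$. If $\ff\ne(1)$, weak approximation shows that no $\Psi$ in \eqref{eq:expand} is of the excluded form. The range $|\psi|>L^B$ is negligible, and so
\begin{equation}\label{eq:sw}
S(\chi)\ll x/L^{A'}\qquad\text{for }1<N\ff\le L^B.
\end{equation}

Now take $\ff=(1)$. The nonprincipal prime ideals have density $1-1/h$. By the prime ideal theorem and partial summation,
\[ \sum_{y_1<N\aa\le y_2}g(\aa)=J\,\frac{y_2-y_1}{L}+o(x/L)\qquad(x/C\le y_1\le y_2\le Cx). \]
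Put $g_0=g-J/(\kappa L)$. The sum of $g_0(\aa)\Psi(\aa)$ over $x/C<N\aa\le Cx$ is always $O(x/L)$, and it is $o(x/L)$ for each fixed $\Psi$. Indeed, for $\Psi(\aa)=(N\aa)^{it}$ this follows from the last display by partial summation, and for other $\Psi$ it follows from Lemma \ref{lem:hecke}. Formula \eqref{eq:expand} holds equally well for $g_0$, so dominated convergence gives $\sum_\gamma g_0(\gamma)\Phi(\gamma/X)=o(x/L)$. Together with \eqref{eq:count}, this proves \eqref{eq:Smain}.

\subsection{Reduction to primitive characters} Put $Q=x^\vartheta$. Let $N\qq\le Q$, and write $\chi^*$ for the primitive character inducing $\chi$. The expression
\[ \frac1{\phi(\qq)}\sum_{\chi\bmod\qq}\overline{\chi(\gamma_0)}\chi^*(\gamma) \]
equals $\mathbf 1_{\gamma\equiv\gamma_0\ (\qq)}$ when $\gamma$ is prime to $\qq$. Any other $\gamma$ with $g(\gamma)\Phi(\gamma/X)\ne0$ shares exactly one prime $\pp$ with $\qq$, and $N\pp>x^\eta$. In that case the expression equals $\mathbf 1_{\gamma\equiv\gamma_0\ (\qq')}\phi(\qq')/\phi(\qq)$, where $\qq'$ is the part of $\qq$ prime to $\pp$. There are $O(1)$ choices of $\pp$, and for each there are $O(x/N(\pp\qq'))$ relevant $\gamma$. So these $\gamma$ contribute $O(x^{1-\eta}/\phi(\qq))$, which is negligible after summing over $\qq$.

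The principal character contributes $S/\phi(\qq)$. Since $\phi(\ff\rr)\ge\phi(\ff)\phi(\rr)$ and $\sum_{N\rr\le Q}1/\phi(\rr)\ll L$, the other characters contribute
\[ \ll L\sum_{1<N\ff\le Q}\frac1{\phi(\ff)}\sideset{}{^*}\sum_{\chi\bmod\ff}|S(\chi)| \]
to \eqref{eq:bv}. In view of \eqref{eq:sw}, it suffices to prove that for each fixed $B$, and $L^B\le P\le Q$,
\begin{equation}\label{eq:dyadic}
\sum_{P<N\ff\le2P}\frac1{\phi(\ff)}\sideset{}{^*}\sum_{\chi\bmod\ff}|S(\chi)|\ll xL^{3-B}.
\end{equation}

\subsection{The large conductors} We first estimate the left side of \eqref{eq:dyadic} with $g$ replaced by a convolution $a*b$. Suppose that $a\ll1$ is supported on ideals of norm $\asymp M$, that $b\ll L$, and that $M$ and $M'=x/M$ both exceed a fixed positive power of $x$.

We may suppose that $a$ is supported on the ideal class of $\cc^{-1}$, for some fixed $\cc$. For each $\mm$ in its support, choose a generator $m$ of $\mm\cc$ of size $M^{1/d}$. The multiples $\gamma$ of $\mm$ are the products $mn$ with $n\in\cc^{-1}$, and the complementary divisor is $n\cc$. Only $n$ of size $M'^{1/d}$ occur, so each ideal $n\cc$ occurs $O(1)$ times. We have $\chi(mn)=\chi(m/c_\ff)\chi(nc_\ff)$. Fourier inversion on $K_\infty^\times$ writes $\Phi(mn/X)$ as an integral of the functions $\psi(m)\psi(n)$ against a measure of bounded total variation. So by Cauchy--Schwarz and Lemma \ref{lem:ls}, applied to $\cc$ and to $\cc^{-1}$, the quantity to be estimated is
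\begin{equation}\label{eq:typeII}
\ll\frac{Lx^{1/2}}{P}(M+P^2)^{1/2}(M'+P^2)^{1/2}\ll L\Big(\frac xP+\frac{x}{\min(M,M')^{1/2}}+Px^{1/2}\Big)\ll xL^{1-B}.
\end{equation}
A dyadic decomposition now disposes of the term $c*\mathbf 1_{\mathcal P}$ in $g$.

There remains $\mathbf 1_{\mathcal P}$. We may replace it by $\Lambda(\gamma)/\log N\gamma$, where $\Lambda$ is the von Mangoldt function on ideals. This affects $O(x^{1/2})$ values of $\gamma$, and so changes \eqref{eq:dyadic} by $O(Qx^{1/2})$. The factor $1/\log N\gamma$ may be absorbed into the weight. With $V=x^{1/10}$, and subscripts indicating restrictions on the norm, Vaughan's identity is
\[ \Lambda=\Lambda_{\le V}+\mu_{\le V}*\log N-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*(\Lambda_{>V}*1). \]
The first term vanishes in our range. The last is a sum of $O(L)$ convolutions covered by \eqref{eq:typeII}.

For the two middle terms, we claim that for every integral ideal $\mm$ and every weight $\Phi$,
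\[ \sum_{\gamma\in\mm}\chi(\gamma)\Phi(\gamma/X)\ll(N\ff)^{1/2}. \]
The sum vanishes unless $\mm$ is prime to $\ff$. If it is, split into classes modulo $\mm\ff$ and apply \eqref{eq:poisson}. The resulting Gauss sums have modulus at most $(N\ff)^{1/2}$, and the one at $\xi=0$ vanishes. So the claim follows from \eqref{eq:dual}. The factor $\log(N\gamma/N\mm)=\log N(\gamma/X)+\log(x/N\mm)$ may be inserted at a cost of $O(L)$. Hence the middle terms contribute $O(V^2LQ^{3/2})=O(x^{19/20}L)$ to \eqref{eq:dyadic}. This completes the proof of Lemma \ref{lem:bv}.\qed

\section{Principal divisors of quadratic polynomials:\\ Proof of Lemma \ref{lem:quad}}\label{sec:quad}
As in Hooley's work \cite{Hoo}, we parametrize the roots of $f$ by binary quadratic forms and appeal to Weil's bound for Kloosterman sums. The use of a partition of unity to deal with automorphs is modeled on T\'oth \cite{Tot}.

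\subsection{From roots to matrices} Write $f=aT^2+bT+c$. Its discriminant $\Delta=b^2-4ac$ is not a square in $K$. Put $y=Y^d$ and $\mm=2a\qq$. Let $\mathcal Q$ be the set of binary quadratic forms $[A,B,C]$ over $\Z_K$ with
\[ B^2-4AC=\Delta,\qquad B\equiv2a\alpha_0+b\pmod{\mm},\qquad a\mid C. \]
Since $4af(\alpha)=(2a\alpha+b)^2-\Delta$, the map
\[ (\delta,\alpha)\mapsto[\delta,\ 2a\alpha+b,\ af(\alpha)/\delta] \]
is a bijection from the pairs with $\alpha\equiv\alpha_0\pmod\qq$ and $\delta\mid f(\alpha)$ onto $\mathcal Q$.

The group $\SL_2(\Z_K)$ acts on forms by substitution. Its subgroup $\mathcal U=\left(\begin{smallmatrix}1&\mm\\0&1\end{smallmatrix}\right)$ preserves $\mathcal Q$. Along a $\mathcal U$-orbit, $\delta$ is constant and $\alpha$ runs through one class modulo $2\delta\qq=\delta\mm/a$. Apply \eqref{eq:poisson} to each orbit. The zero frequencies add up to exactly the term subtracted in the lemma. So the quantity to be estimated is
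\begin{equation}\label{eq:weyl}
\sum_{0\ne\xi\in\mm^\vee}\ \sum_{(\delta,\alpha)\in\mathcal Q/\mathcal U}\Theta(\delta/Y)\frac{x}{N(2\delta\qq)}\widehat\Phi(Xa\xi/\delta)\,e(a\xi\alpha/\delta).
\end{equation}
By the rapid decay of $\widehat\Phi$, the terms with $\|\xi\|>YX^{\epsilon-1}$ contribute $O(1)$. There remain $O(x^{\epsilon-1}yN\qq)$ values of $\xi$. It therefore suffices to show that, for each of them,
\begin{equation}\label{eq:goal}
\sum_{(\delta,\alpha)\in\mathcal Q/\mathcal U}\Theta_\xi(\delta/Y)\,e(a\xi\alpha/\delta)\ll(N\qq)^2y^{3/4}x^{O(\epsilon)}.
\end{equation}
Here $\Theta_\xi(z)=\Theta(z)\widehat\Phi(Xa\xi/(Yz))/Nz$. As $\widehat\Phi$ is a Schwartz function, $\Theta_\xi$ is a weight, uniformly in $\xi$.

The forms of discriminant $\Delta$ fall into finitely many $\SL_2(\Z_K)$-classes (a special case of \cite[Theorem 6.9]{BHC}). It is enough to treat the class of one fixed form $Q=[A_0,B_0,C_0]$. Let $\Gamma$ be its stabilizer. By the unit theorem for $K$ and $K(\sqrt\Delta)$, the group $\Gamma$ is discrete and cocompact in $\mathrm{SO}(Q)(K_\infty)$. The latter group acts with finite stabilizers and finitely many orbits, all open, on
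\[ \Omega=\{z\in K_\infty^2:Q(z)\in K_\infty^\times\}/K_\infty^\times. \]
So $\Gamma$ acts properly and cocompactly on $\Omega$, and there is a smooth, compactly supported $\theta$ on $\Omega$ with $\sum_{\tau\in\Gamma}\theta(\tau z)=1$. No element of $\Gamma$ other than the identity fixes a nonzero vector of $K^2$. Hence the contribution of our class to \eqref{eq:goal} can be written as a sum over the cosets
\[ M=\begin{pmatrix}u&s\\v&t\end{pmatrix}\in\SL_2(\Z_K)/\mathcal U\qquad\text{with}\quad Q\circ M\in\mathcal Q, \]
each counted with the extra factor $\theta(u,v)$.

At each point of $\Omega$, one of $v,v+u,\dots,v+du$ lies in $K_\infty^\times$. Split $\theta$ into $d+1$ smooth pieces accordingly, and for each piece make the corresponding unimodular change of variables in $Q$. We may thus assume that $v\in K_\infty^\times$ on the support of $\theta$. Since $\delta=Q(u,v)$ has size $Y$, it follows that $v$ has size $\sqrt Y$ and that $\|u\|\ll\sqrt Y$.

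If $Q\circ M=[\delta,B,C]$, then $ut-vs=1$ gives $2\delta t-Bv=2A_0u+B_0v$. Therefore
\[ \frac{a\alpha}{\delta}=\frac{B-b}{2\delta}=\frac tv-\frac{2A_0u+(B_0+b)v}{2vQ(u,v)}. \]
The last fraction is homogeneous of degree $-2$ in $(u,v)$, and $\|\xi\|\le Y$. So its contribution to the phase can be absorbed into the smooth factors. We are left to estimate
\begin{equation}\label{eq:matrixsum}
\sum_{M:\ Q\circ M\in\mathcal Q}W\Big(\frac u{\sqrt Y},\frac v{\sqrt Y}\Big)e(\xi t/v),
\end{equation}
where $W$ is smooth, is supported in a fixed compact subset of $K_\infty\times K_\infty^\times$, and has each derivative uniformly bounded.

\subsection{Kloosterman sums} Fix $v$, so that $Nv\asymp y^{1/2}$. The cosets $M$ with this entry correspond to the pairs $u\in\Z_K$, $t\in\Z_K/v\mm$ with $ut\equiv1\pmod v$. Let $\mathfrak x$ be the integral ideal $\xi\mm\mathfrak D$. Factor $(v)=\vv_0\vv_1$, where $\vv_1$ is the product of the primes that divide $v$ exactly once and do not divide $\mm\mathfrak x$. The condition $Q\circ M\in\mathcal Q$ depends only on $M$ modulo $\mm$. As $s=(ut-1)/v$, it depends only on $u$ and $t$ modulo $\vv_0\mm$.

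Apply \eqref{eq:poisson} to the sum over $u$, in classes modulo $v\mm$. By \eqref{eq:dual}, and because $y^{1/2}\ll N(v\mm)$, the contribution of $v$ to \eqref{eq:matrixsum} is
\[ \ll\max_{\xi'\in(v\mm)^\vee}\bigg|\sum_{\substack{u,t\bmod v\mm\\ ut\equiv1\ (v),\ Q\circ M\in\mathcal Q}}e(\xi t/v+\xi'u)\bigg|. \]
This complete sum factors by the Chinese remainder theorem. The factor modulo $\vv_0\mm$ has at most $N\vv_0(N\mm)^2$ terms. The factor modulo a prime $\pp\mid\vv_1$ is a Kloosterman sum over $\Z_K/\pp$, in which the character of $t$ is nontrivial because $\pp\nmid\mm\mathfrak x$. By Weil's theorem \cite{Wei}, it has modulus at most $2(N\pp)^{1/2}$. So the contribution of $v$ is
\[ \ll x^\epsilon(N\qq)^2y^{1/4}(N\vv_0)^{1/2}. \]

A given $\vv_0$ divides $O(y^{1/2}/N\vv_0)$ of our values of $v$. Each $\vv_0$ is the product of a divisor of $\mm\mathfrak x$ and a squarefull ideal of norm $O(x)$, and $N(\mm\mathfrak x)\le x^{O(1)}$. Hence $\sum_{\vv_0}(N\vv_0)^{-1/2}\ll x^\epsilon$. Summing over $v$, we find that \eqref{eq:matrixsum} is $O(x^{2\epsilon}(N\qq)^2y^{3/4})$. This proves \eqref{eq:goal}. Since $y\ll x^{1+\epsilon}$, Lemma \ref{lem:quad} follows.\qed

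\section{Remarks on Theorems \ref{thm:twin} and \ref{thm:goldbach}}\label{sec:remarks}
\subsection{Class number two} For the limiting choice of $F$, the proportion of the sieve weight captured by $g$ is $J/I=\frac14(1+(1-1/h)C_0)$. We need this to exceed $\frac12$. It equals $0.533\ldots$ when $h=3$, but only $0.462\ldots$ when $h=2$. When $h=2$, every irreducible is either prime or a product of two nonprincipal prime ideals, so there are no further types that could be added to $g$. In particular, we have not decided whether $\Z[\sqrt{-5}]$ has infinitely many twin irreducibles. The case $h=1$ includes the original conjectures over $\Q$.

\subsection{The true order of magnitude} The irreducibles produced in Theorems \ref{thm:twin} and \ref{thm:goldbach} have at most two prime ideal factors. A typical irreducible has $D$ of them, where $D$ is the Davenport constant of the class group, and the number of nonassociate irreducibles of norm at most $x$ has order $x(\log\log x)^{D-1}/\log x$ \cite{Rem}. One therefore expects the count in Theorem \ref{thm:twin} to exceed our lower bound by a factor of order $(\log\log x)^{2D-2}$. We have not proved this.

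\end{document}
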